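\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\newtheorem{propABC}[thmABC]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}

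\begin{document}

\title{Abstract Jacobians detect specialization of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be smooth projective curves of the same genus $g\geq 2$ over
algebraically closed fields $K$ and $L$ of arbitrary characteristics. We show that
every non-zero homomorphism of abstract groups $J_X(K)\to J_Y(L)$ which carries $X$
into $Y$ is the specialization map at a unique place of good reduction. This extends
Zilber's theorem from isomorphisms to homomorphisms, and it implies that abstract
Jacobians determine the specialization order on the moduli space of curves over
$\bZ$. We also show that homomorphisms need not be geometric once the genus of $X$ is
at least twice that of $Y$. The proof uses no model theory. It rests on the fact that
such homomorphisms preserve tangencies between translates of the theta divisor.
\end{abstract}

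\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In their work on an anabelian Torelli theorem, Bogomolov, Korotiaev and Tschinkel
\cite{BKT} asked whether a curve over $\overline{\mathbb F}_p$ is determined by the
abstract group of points of its Jacobian, together with the subset formed by the curve.
Zilber \cite{Zil} proved this over every algebraically closed field: in genus at least
two, an isomorphism of such pairs is composed of a field isomorphism and a bijective
isogeny. His proof uses a theorem of Rabinovich \cite{Rab} to interpret the ground
field in the pair. The method has since been extended to subvarieties of abelian
varieties by Castle and Hasson \cite{CH}, and to generalized Jacobians by Castle,
Dan-Cohen and Hasson \cite{CDH}.

All these results concern isomorphisms. The maps of Jacobians that occur in arithmetic
are often only homomorphisms. Examples are those attached to adelic points by Creutz
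and Voloch \cite{CV}, and to point-theoretic maps of fundamental groups by Carlson and
Stix \cite{CS}. This leads to the Hom-form of the question: \emph{is every homomorphism
of abstract Jacobians that carries the curve into the curve of geometric origin?}
A homomorphism does not transport an interpretation of a field, so Zilber's argument
does not apply. The answer must also look different, since reduction modulo a prime is
such a homomorphism.

In this paper we answer the question when the genus of the source is at most that of
the target, for all algebraically closed ground fields. We also show that the answer is
negative if the genera are unrestricted.

Let $X/K$ and $Y/L$ be curves over algebraically closed fields. We call a map of sets
$f\colon X(K)\to Y(L)$ \textbf{additive} if its linear extension $f_*$ to divisors
preserves linear equivalence. An additive map induces a homomorphism
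$f_*\colon \Pic(X)\to\Pic(Y)$. Conversely, embed the curves in their Jacobians using
divisor classes of degree one. A homomorphism $\psi\colon J_X(K)\to J_Y(L)$ with
$\psi(X(K))\subseteq Y(L)$ then restricts to an additive map, which determines $\psi$
and is constant only if $\psi=0$.

A \textbf{place} $\pi$ from $K$ to $L$ is a ring homomorphism $\cO\to L$ from a
valuation ring $\cO$ of $K$, whose kernel is the maximal ideal. We allow $\cO=K$, and we
do not ask $\pi$ to be surjective. If $X$ has a smooth proper model $\cX$ over $\cO$, we
say that $X$ has good reduction at $\pi$ and put $X_\pi=\cX\otimes_{\cO,\pi}L$. The
specialization map
\[
 \spe_\pi\colon X(K)=\cX(\cO)\longrightarrow X_\pi(L)
\]
is then additive.

\begin{thmABC}\label{thm:main}
Let $X/K$ and $Y/L$ be curves over algebraically closed fields, with $g_Y\geq 2$ and
$g_X\leq g_Y$. Let $f\colon X(K)\to Y(L)$ be a non-constant additive map. Then
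$g_X=g_Y$, and there is a unique pair consisting of a place $\pi$ from $K$ to $L$ at
which $X$ has good reduction and an $L$-isomorphism $\alpha\colon X_\pi\to Y$, such that
\[
 f=\alpha\circ\spe_\pi .
\]
\end{thmABC}

The map $f$ is not assumed to be injective or surjective, and $K$ and $L$ may have
different characteristics. In particular, surjectivity can be dropped from Zilber's
theorem, and for curves of equal genus over $\overline{\bQ}$ so can injectivity.

\begin{corABC}\label{cor:embedding}
Let $g_Y\geq2$, and let $\psi\colon J_X(K)\to J_Y(L)$ be a non-zero homomorphism with
$\psi(X(K))\subseteq Y(L)$. Assume one of the following.
\begin{enumerate}
\item The homomorphism $\psi$ is injective.
\item We have $g_X\leq g_Y$, the field $K$ is algebraic over its prime field, and $K$
and $L$ have the same characteristic.
\end{enumerate}
Then $\psi|_{X(K)}$ is induced by a field embedding $K\to L$ and an isomorphism
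$X\otimes_KL\cong Y$.
\end{corABC}

Let $M_g$ be the coarse moduli scheme over $\bZ$ of curves of genus $g\geq2$. For a point
$\xi\in M_g$, let $X_\xi$ be the corresponding curve over an algebraic closure of the
residue field of $\xi$.

\begin{corABC}\label{cor:moduli}
Let $\xi,\eta\in M_g$. There is a non-constant additive map from $X_\xi$ to $X_\eta$ if
and only if $\eta$ lies in the closure of $\xi$.
\end{corABC}

When $g_X>g_Y$, one has to allow for bad reduction and for morphisms of higher degree.
We therefore call $f$ \textbf{geometric} if it is the specialization map of some proper
flat model $\cX$ of $X$ at some place $\pi$, followed by an $L$-morphism
$\cX\otimes_{\cO,\pi}L\to Y$. Even with this definition, a hypothesis on the genera is
needed.

\begin{propABC}\label{prop:counter}
For all $g\geq2$ and $g'\geq 2g$, there are complex curves $X$ and $Y$ of genera $g'$ and
$g$ and an additive map $X(\bC)\to Y(\bC)$ which is not geometric.
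\end{propABC}

We do not decide the remaining range $g_Y<g_X<2g_Y$.

To prove Theorem~\ref{thm:main}, we read the field operations from the slopes of
correspondences on the curve. This idea comes from the work on Zilber's trichotomy, see
\cite{Rab} and \cite{HS}. The difficulty for a homomorphism is that it can identify
distinct intersection points, so that a tangency cannot be recognized by counting points.
We recognize it instead from the sum of the intersection points in the Jacobian. We
insert auxiliary correspondences which do not affect the tangency, but which make all
the other intersection points Galois conjugate. Averaging over the Galois group then
eliminates their unknown multiplicities (Proposition~\ref{prop:tangency}). It follows
that $f_*$ acts as a place on a suitable pencil of canonical divisors
(Proposition~\ref{prop:place}), and semistable reduction at this place completes the
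proof.

\subsection*{Notation and conventions}
A \emph{curve} is smooth, projective and connected over an algebraically closed field,
unless said otherwise. For a curve $C$ of genus $g$ we write $C^{(d)}$ for the variety of
effective divisors of degree $d$, and $W_d\subseteq\Pic^d(C)$ for its image. We put
$\Theta=W_{g-1}$, identify $C$ with $W_1$ when $g\geq1$, and denote the canonical class by
$\kappa_C$. The value at $P$ of a differential $\omega$ is the cotangent vector
$\omega(P)$. \emph{General} means lying in a suitable dense Zariski open set. Given an
additive map $f$, we write $\bar D=f_*D$ for points, divisors and divisor classes $D$.

\section{Preliminaries on additive maps and theta divisors}

\subsection{Additive maps}

The argument in part (1) of the next lemma, which plays finite generation against
divisibility, is taken from Carlson and Stix \cite{CS}. The dimension count in part (3)
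goes back to Creutz and Voloch \cite[Theorem~1.5]{CV}.

\begin{lemma}\label{lem:basic}
Let $f\colon X(K)\to Y(L)$ be additive and non-constant, with $g_Y\geq 1$.
\begin{enumerate}
\item The image of $f$ is infinite. Hence $f_*$ has Zariski dense image in every
$Y^{(d)}$ and in every $\Pic^d(Y)$.
\item For every divisor $D$ on $X$ we have $h^0(D)\leq h^0(\bar D)$.
\item We have $g_X\geq g_Y$. If equality holds, then $f_*\kappa_X=\kappa_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the image is finite, the group $f_*\Pic^0(X)$ is finitely generated and divisible,
hence trivial. Since $Y$ injects into $\Pic^1(Y)$, the map $f$ is then constant.

(2) We have $h^0(D)>r$ if and only if $h^0(D-F)>0$ for all effective $F$ of degree $r$. In
this case the closed condition $h^0(\bar D-F')>0$ holds for a dense set of
$F'\in Y^{(r)}$, and so for all of them.

(3) Every class of degree $g_X$ on $X$ is effective. By (1) the same is true on $Y$, so
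$g_X\geq g_Y$. If both genera equal $g$, then $f_*\kappa_X$ has degree $2g-2$ and at least
$g$ independent sections. It is therefore canonical.
\end{proof}

\subsection{Theta correspondences}

In the rest of this section $C$ is a curve of genus $g\geq2$ over a field $k$.

\begin{recollection}\label{rec:theta}
We use the following classical facts, which hold in every characteristic. See
\cite{ACGH}, and also \cite{SD} for (3).
\begin{enumerate}
\item No non-zero translation preserves $\Theta$. Since $\Theta=C+W_{g-2}$, none preserves
$C$. Moreover, $2W_{g-2}$ is numerically equivalent to $\Theta^2$ after translation.
\item If $E\in C^{(g-1)}$ has $h^0(E)=1$, then $\Theta$ is smooth at the class of $E$. Its
conormal line there is $H^0(\kappa_C-E)$.
\item (Martens) If $C$ is not hyperelliptic, the locus
$\cE=\{E\in C^{(g-1)} : h^0(E)\geq2\}$ has dimension at most $g-3$. If $C$ is hyperelliptic
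with involution $\iota$, then $\cE$ consists of the divisors containing some $y+\iota y$.
It is then an irreducible divisor for $g\geq 3$, and empty for $g=2$.
\end{enumerate}
\end{recollection}

Let $a\in\Pic^{g+1}(C)$ satisfy $h^0(a)=2$. We define $Z_a\subseteq C\times C$ as the
pullback of $\Theta$ along $(x,y)\mapsto a-x-y$. If $s_1,s_2$ is a basis of $H^0(a)$, then
$Z_a+\Delta$ is the divisor of $s_1(x)s_2(y)-s_2(x)s_1(y)$, where $\Delta$ is the diagonal.
Thus
\begin{equation}\label{eq:class}
 Z_a\sim \pr_1^*a+\pr_2^*a-\Delta .
\end{equation}
As a correspondence, $Z_a$ has degree $g$ over both factors and acts by $-1$ on
$\Pic^0(C)$. Suppose that $a=E+P+Q$ with $E$ effective and $h^0(E)=1$, and let $\omega$
span $H^0(\kappa_C-E)$. By Recollection~\ref{rec:theta}(2), the linear part of a local
equation of $Z_a$ at $(P,Q)$ is, up to a non-zero scalar,
\begin{equation}\label{eq:slope}
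 \omega(P)\,\dot x+\omega(Q)\,\dot y .
\end{equation}
This includes the case $P=Q$.

\begin{lemma}\label{lem:sum}
Let $m\geq3$ and $a_1,\dots,a_m\in\Pic^{g+1}(C)$. With indices modulo $m$, let $\zeta$ be
the zero-cycle class on $C^m$ given by
\[
 \zeta=\prod_{j=1}^m\bigl(\pr_j^*a_j+\pr_{j+1}^*a_j-\Delta_{j,j+1}\bigr).
\]
Then $\pr_{1*}\zeta=\sum_j\lambda_ja_j+\mu\kappa_C$ in $\Pic(C)$, for integers $\lambda_j$
and $\mu$ which depend only on $g$ and $m$. Moreover
$\lambda_1=\lambda_m=g^{m-1}+(-1)^{m-1}$.
\end{lemma}

\begin{proof}
Expand the product. In a term with $m-r$ diagonals, $r\geq1$, these meet transversally in
a copy of $C^r$. The term vanishes unless the other $r$ classes come from distinct factors
of $C^r$, and in that case it pushes forward to $\pm(g+1)^{r-1}a_j$ for some $j$. The
product of all $m$ diagonals pushes forward to $-\kappa_C$. This gives the formula.

The product of the factors with $j\neq1$ is the composite of $m-1$ correspondences of class
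\eqref{eq:class}. It has degree $g^{m-1}$ and acts by $(-1)^{m-1}$ on $\Pic^0(C)$. Adding
$b\in\Pic^0(C)$ to $a_1$ therefore adds $g^{m-1}b+(-1)^{m-1}b$ to $\pr_{1*}\zeta$. The
same holds for $a_m$ by symmetry.
\end{proof}

\begin{definition}
A class $a\in\Pic^{g+1}(C)$ is \textbf{good} if $h^0(a)=2$ and $Z_a$ is irreducible. Both
projections $Z_a\to C$ are then finite and surjective.
\end{definition}

\begin{lemma}\label{lem:good}
A general class in $\Pic^{g+1}(C)$ is good.
\end{lemma}

\begin{proof}
The support of $Z_a$ is an image of the fibre over $a$ of the sum map
$C^{g+1}\to\Pic^{g+1}(C)$. So it suffices to show that the generic fibre of this map is
geometrically irreducible. Let $F$ be the separable closure of $k(\Pic^{g+1})$ in
$k(C^{g+1})$. The sum map factors through the normalization $N$ of $\Pic^{g+1}(C)$ in $F$.
The group $S_{g+1}$ acts on $N$. Its fixed field in $F$ is $k(\Pic^{g+1})$, because the
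generic fibre of $C^{(g+1)}\to\Pic^{g+1}(C)$ is a projective line.

A transposition fixes a diagonal of $C^{g+1}$ pointwise. The image of this diagonal in
$\Pic^{g+1}(C)$ is $\bigcup_y(2y+\Theta)$, which is everything by
Recollection~\ref{rec:theta}(1). So the diagonal surjects onto $N$, and the transposition
acts trivially on $N$. Hence $F=k(\Pic^{g+1})$.
\end{proof}

\subsection{Intersections of two theta divisors}

For $0\neq u\in\Pic^0(C)$, let $T_u\subseteq C^{(g-1)}$ be the divisor obtained by pulling
back $\Theta$ along $A\mapsto A-u$. The next proof degenerates $T_u$ to the reducible
intersection used by Weil in his proof of the Torelli theorem \cite{Weil}.

\begin{lemma}\label{lem:irred}
Suppose $g\geq3$. Let $p\in C(k)$ satisfy $h^0(2p)=1$, let $(s,t)$ be a geometric generic
point of $C\times C$, and put $u=s+t-2p$. Then $T_u$ is irreducible.
\end{lemma}

\begin{proof}
We work over an algebraic closure of $k(s,t)$. For a point $q$ put
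$C_q=q+C^{(g-2)}\subseteq C^{(g-1)}$.

\smallskip
\textit{Step 1:} The class $u$ is not of the form $q-q'$. Otherwise $s+t+q'$ and $2p+q$
are distinct linearly equivalent divisors, so $h^0(2p+q)=2$. Then $q$ is a base point of
the non-empty system $|\kappa_C-2p|$. Thus $s+t$ is contained in a member of one of
finitely many pencils defined over $k$, which is impossible for generic $(s,t)$.

\smallskip
\textit{Step 2:} The divisor $T_u$ contains no $C_q$, and in the hyperelliptic case it does
not contain $\cE$. Indeed, let $c$ be a class of degree $d\leq g-1$ with
$c+W_{g-1-d}\subseteq\Theta$. Then $h^0(\kappa_C-c-F)>0$ for all effective $F$ of degree
$g-1-d$. Hence $h^0(\kappa_C-c)\geq g-d$, and $c$ is effective. We apply this to $c=q-u$ and
to $c=q+\iota q-u$. In both cases we contradict Step~1.

\smallskip
\textit{Step 3:} We describe $T_{s-p}$. If $A$ and $A-s+p$ are effective, then $A\geq s$ or
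$h^0(A+p)\geq2$. So $\Theta\cap(\Theta+s-p)$ is the union of the two distinct subvarieties
$s+W_{g-2}$ and $\kappa_C-p-W_{g-2}$. Both occur with multiplicity one, by
Recollection~\ref{rec:theta}(1). Any further component of $T_{s-p}$ lies in $\cE$. If $C$
is not hyperelliptic, it follows that $T_{s-p}$ is reduced with two components, one of
which is $C_s$.

If $C$ is hyperelliptic, it follows that $T_{s-p}=C_s+C_{\iota p}+\nu\cE$ with $\nu\geq1$.
For general $A_0$ of degree $g-2$, the curve $A_0+C$ has degree $g$ on $T_{s-p}$, degree
one on each $C_q$, and degree at least $g-2$ on $\cE$. So $\nu=1$.

\smallskip
\textit{Step 4:} Suppose that $T_u=T'+T''$ with non-zero effective divisors. Specializing
$t$ to $p$ gives a decomposition of $T_{s-p}$ into non-zero effective divisors
algebraically equivalent to $T'$ and $T''$. By Step~3 we may assume that $T'$ is
algebraically equivalent to some $C_q$, or that $C$ is hyperelliptic and $T'$ is
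algebraically equivalent to $\cE$.

In the first case, the pullback of $\cO(T')$ to $C^{g-1}$ is an exterior product of line
bundles of degree one. By the K\"unneth formula the pullback of $T'$ has the form
$\sum\pr_i^*q_i$, and so $T'$ contains $C_{q_1}$. In the second case, $T'$ has degree zero
against $\Theta^{g-2}$. Its components are then contracted in $\Pic^{g-1}(C)$, so its
support is $\cE$. Both conclusions contradict Step~2.
\end{proof}

In genus two $T_u$ consists of two points. The following statement covers all genera.

\begin{lemma}\label{lem:joint}
Let $n\geq3$, and take indices modulo $n$. Let $Z_1,\dots,Z_n\subseteq C\times C$ be
integral, possibly singular, curves dominating both factors. Let $(x_i,y_i)_i$ be the
generic point of $W=\prod Z_i$. Let $p_i\in C(k)$ satisfy $h^0(2p_i)=1$, and put
$u_i=y_{i-1}+x_i-2p_i$. Then the $k(W)$-scheme $\prod_iT_{u_i}$ is irreducible.
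\end{lemma}

\begin{proof}
Each $(y_{i-1},x_i)$ is a generic point of $C\times C$. For $g\geq3$ every factor is
geometrically irreducible by Lemma~\ref{lem:irred}.

Let $g=2$. Then $u_i$ is a generic point of $\Pic^0(C)$, and $T_{u_i}$ is the unique
effective divisor of class $\kappa_C+u_i$. It is \'etale of degree two over $k(W)$, and so
defines a quadratic Galois character $\chi_i$. We have to show that the $\chi_i$ are
independent.

Suppose that a relation involves $\chi_i$. Extend the ground field to an algebraic closure
of the function field of $\prod_{j\neq i-1,i}Z_j$. As $n\geq3$, each $\chi_j$ with $j\neq i$
then comes from $Z_{i-1}$ alone or from $Z_i$ alone. So $\chi_i$ becomes trivial on a
product $D\times D'$ of curves covering $Z_{i-1}$ and $Z_i$. This gives rational maps
$q,q'\colon D\times D'\dashrightarrow C$ with
\[
 q-q'=s+t-2p_i ,
\]
where $s\colon D\to C$ and $t\colon D'\to C$ are surjective.

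A rational map from $D\times D'$ to the Jacobian is a sum of maps from the two factors. If
it lands in $C$, one summand is constant, since no translation preserves $C$. So each of
$q,q'$ depends on one factor only. By symmetry we may assume that $q$ depends on $D$ and
$q'$ on $D'$. Then $q-s=t+q'-2p_i$ is constant. Translation by this constant preserves $C$,
so it is zero. Hence $t+q'\sim2p_i$ with $t$ varying, contrary to $h^0(2p_i)=1$.
\end{proof}

\section{Additive maps preserve tangency}\label{sec:tangency}

In Sections~\ref{sec:tangency} and~\ref{sec:place} we fix a non-constant additive map
$f\colon X(K)\to Y(L)$ between curves of the same genus $g\geq2$. For a non-zero regular
differential $\omega$ on $X$, Lemma~\ref{lem:basic} provides a regular differential
$\bar\omega$ on $Y$, unique up to a scalar, with $\divi\bar\omega=f_*\divi\omega$.

Given points $P_i$ and differentials $\omega_i$ indexed by $\bZ/n$, we consider the
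\textbf{cycle relation}
\begin{equation}\label{eq:cycle}
 \prod_i\omega_i(P_i)=\prod_i\omega_i(P_{i+1}).
\end{equation}
Both sides lie in the tensor product of the cotangent lines at the $P_i$, and the relation
is insensitive to scaling the $\omega_i$.

\begin{proposition}\label{prop:tangency}
Let $n\geq3$. For $i\in\bZ/n$ let $P_i\in X(K)$, let $\omega_i$ be a non-zero regular
differential on $X$, and let $E_i\leq\divi\omega_i$ be effective of degree $g-1$. Assume
for all $i$ that
\[
 h^0(2\bar P_i)=1,\qquad h^0(\bar E_i)=1,\qquad
 \bar E_i+\bar P_i+\bar P_{i+1}\ \text{is good}.
\]
If $(P_i,\omega_i)_i$ satisfies the cycle relation, then so does
$(\bar P_i,\bar\omega_i)_i$.
\end{proposition}

\begin{proof}
\textit{Step 1: An intersection problem on $Y$.} Put $e_i=E_i+P_i+P_{i+1}$. Let
$B\subseteq(Y^{(g-1)})^n$ be the dense open set of tuples $b=(b_i)$ with
$h^0(b_i+\bar P_i)=1$ for all $i$. For $b\in B$ we have $h^0(b_i)=1$ and
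$h^0(b_i+2\bar P_i)=2$, and the differential vanishing on $b_i$ does not vanish on
$b_i+\bar P_i$. We shrink $B$ so that $\bar P_i$ is not in the support of $b_i$. This
differential is then non-zero at $\bar P_i$.

On $Y^{2n}$, with coordinates $(x_i,y_i)_i$, consider the $2n$ Cartier divisors
\begin{equation}\label{eq:system}
 (x_i,y_i)\in Z_{\bar e_i},\qquad (y_{i-1},x_i)\in Z_{b_i+2\bar P_i}.
\end{equation}
They all pass through $w_0=(\bar P_i,\bar P_{i+1})_i$. By \eqref{eq:slope} their linear
parts at $w_0$ are
\[
 \bar\omega_i(\bar P_i)\dot x_i+\bar\omega_i(\bar P_{i+1})\dot y_i,
 \qquad \dot y_{i-1}+\dot x_i .
\]
These forms do not depend on $b$. They are linearly dependent if and only if
$(\bar P_i,\bar\omega_i)_i$ satisfies the cycle relation. So it suffices to find $b$ for
which $w_0$ is an isolated solution of \eqref{eq:system} of multiplicity at least two.

\smallskip
\textit{Step 2: The other solutions are conjugate.} Let $W$ be the product of the reduced
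curves underlying the $Z_{\bar e_i}$. It is integral of dimension $n$. For $w\in W$ put
$u_i(w)=y_{i-1}+x_i-2\bar P_i$. The solutions other than $w_0$ form the set
\[
 I=\{(w,b)\in (W\smallsetminus\{w_0\})\times B\ :\ b_i-u_i(w)\in\Theta\text{ for all }i\}.
\]
We stratify $I$ by $S=\{i: u_i(w)=0\}$. For $i\in S$ we have $y_{i-1}=x_i=\bar P_i$,
because $h^0(2\bar P_i)=1$. In particular $S\neq\bZ/n$, as $w\neq w_0$.

Suppose $S$ is not empty. The factors of $W$ indexed by $S\cup(S-1)$ are confined to finite
sets, and there are at least $|S|+1$ of them. Each $i\notin S$ confines $b_i$ to the
divisor $T_{u_i(w)}$. So the stratum has dimension at most
\[
 (n-|S|-1)+\dim B-(n-|S|)=\dim B-1 .
\]
On the stratum $S=\varnothing$ the fibres over $W$ have dimension at most $\dim B-n$. A
component of dimension at least $\dim B$ therefore dominates $W$ and has dimension exactly
$\dim B$. By Lemma~\ref{lem:joint} there is at most one such component.

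Thus the geometric generic fibre of $I\to B$ is finite, and its points are all conjugate.
After shrinking $B$ we obtain an integral finite cover $\tilde B\to B$, a finite group $G$
of automorphisms of $\tilde B$ over $B$, and morphisms
$w_1,\dots,w_r\colon\tilde B\to W$ permuted transitively by $G$, with the following
property. At every point of $\tilde B$, the points $w_0,w_1,\dots,w_r$ are distinct, and
they are all the solutions of \eqref{eq:system}.

\smallskip
\textit{Step 3: The same problem on $X$.} By Lemma~\ref{lem:basic}, a dense set of points of
$\tilde B$ lies over tuples of the form $b=(\bar A_i)$ with $A_i\in X^{(g-1)}$. Fix such a
point and such $A_i$. The same lemma gives $h^0(E_i)=h^0(A_i+P_i)=1$ and
$h^0(e_i)=h^0(A_i+2P_i)=2$, and $P_i$ is not in the support of $A_i$. So we can form the
system
\[
 (x_i,y_i)\in Z_{e_i},\qquad (y_{i-1},x_i)\in Z_{A_i+2P_i}
\]
on $X^{2n}$, and the computation of linear parts in Step~1 applies to it.

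Since $f_*$ preserves effective classes, $f$ maps its solutions to solutions of
\eqref{eq:system}. There are only finitely many of them: otherwise some coordinate would
take every value in $X(K)$, whereas $f$ has infinite image. Let $\zeta_X$ and $\zeta_Y$ be
the two intersection cycles. They are effective, and we write
\[
 \zeta_Y=\sum_{j=0}^rm_jw_j,\qquad f_*\zeta_X=\sum_{j=0}^rn_jw_j .
\]
By the cycle relation on $X$, the point $(P_i,P_{i+1})_i$ has multiplicity at least two in
$\zeta_X$. Hence $n_0\geq2$.

\smallskip
\textit{Step 4: Averaging.} Let $\pr$ denote the coordinate $x_1$. The formula of
Lemma~\ref{lem:sum} is the same for $X$ and $Y$, and $f_*\kappa_X=\kappa_Y$. Therefore
$\pr_*f_*\zeta_X\sim\pr_*\zeta_Y$. In particular $\sum_{j\geq0}m_j=\sum_{j\geq0}n_j=M$, an
integer depending only on $g$ and $n$. Put
\[
 v_j=\pr(w_j)-\bar P_1,\qquad \tau=\pr_*\zeta_Y-M\bar P_1 .
\]
These are morphisms $\tilde B\to\Pic^0(Y)$. By Lemma~\ref{lem:sum}, the morphism $\tau$
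factors through $B$. It is non-constant, since $b_1$ enters with the coefficient
$g^{2n-1}-1$. At each point considered in Step~3 we have
\begin{equation}\label{eq:two}
 \sum_{j=1}^rm_jv_j=\tau=\sum_{j=1}^rn_jv_j .
\end{equation}
There are only finitely many possibilities for the integers $m_j$ and $n_j$. One of them
occurs on a dense subset of $\tilde B$, and for this one \eqref{eq:two} holds identically.

We read \eqref{eq:two} in the $\bQ$-vector space $\Mor(\tilde B,\Pic^0(Y))\otimes\bQ$, in
which $\tau$ is non-zero and $G$-invariant. In particular $r\geq1$. By transitivity, all
the $v_j$ have the same average $v$ under $G$. Averaging \eqref{eq:two} gives
\[
 (M-m_0)\,v=\tau=(M-n_0)\,v .
\]
Thus $v\neq0$ and $m_0=n_0\geq2$, as required.
\end{proof}

\section{Reconstruction of the place}\label{sec:place}

\subsection{A pencil of canonical divisors}

We first find a pencil in which Proposition~\ref{prop:tangency} can be applied to every
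member.

\begin{lemma}\label{lem:pencil}
A general pair $(F,p)\in Y^{(g-2)}\times Y$ has the following properties.
\begin{enumerate}
\item We have $h^0(F+2p)=1$, and $p$ is not in the support of $F$.
\item For every non-zero $\omega\in H^0(\kappa_Y-F)$ there is a point $s$ with
$F+s\leq\divi\omega$ and $h^0(F+s)=1$, such that $F+s+p+y$ is good for all but finitely
many $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve of genus at least two has at most one pencil of degree two, so $h^0(2p)=1$ for
general $p$. Adding $g-2$ general points does not increase $h^0$. This gives (1).

Let $U\subseteq\Pic^{g+1}(Y)$ be a dense open set of good classes, as provided by
Lemma~\ref{lem:good}. Let $N\subseteq\Pic^g(Y)$ be the closed set of classes $c$ such that
$c+Y$ misses $U$. It has codimension at least two. Indeed, for an irreducible divisor
$V\subseteq N$ the set $V+Y$ would again be an irreducible divisor. Then $V$ would be stable
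under all translations by differences of points, which is absurd.

The divisors $D\in Y^{(g)}$ with $h^0(D)=1$ and class in $N$ thus form a set of dimension at
most $g-2$. A general $F+p\in Y^{(g-1)}$ is contained in none of them. For (2) it therefore
suffices to find $s$ with $F+s\leq\divi\omega$ and $h^0(F+s+p)=1$.

If $\omega(p)=0$ we take $s=p$. Otherwise we take a point $s$ of $\divi\omega-F$ which is
not a base point of the pencil $|\kappa_Y-F|$. Then $\omega$ spans $H^0(\kappa_Y-F-s)$, and
so $h^0(\kappa_Y-F-s-p)=0$. It remains to see that such an $s$ exists. If $Y$ is not
hyperelliptic, the pencil has no base points for general $F$, by
Recollection~\ref{rec:theta}(3). If $Y$ is hyperelliptic, its members are
$\iota F+y+\iota y$, and for general $F$ one of $y,\iota y$ lies outside $\iota F$.
\end{proof}

By Lemma~\ref{lem:basic} we can choose $E\in X^{(g-2)}$ and points $Q_0,Q_1,Q_\infty$ of
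$X$ such that each pair $(\bar E,\bar Q_c)$ satisfies Lemma~\ref{lem:pencil}, and such
that no member of $|\kappa_Y-\bar E|$ contains two of the three points $\bar Q_c$. Put
\[
 V=H^0(X,\kappa_X-E),\qquad \bar V=H^0(Y,\kappa_Y-\bar E).
\]
Both spaces have dimension two, and $\omega\mapsto\bar\omega$ is a map
$\bP(V)\to\bP(\bar V)$.

\begin{lemma}\label{lem:all}
For $i\in\bZ/4$ let $P_i\in\{Q_0,Q_1,Q_\infty\}$ and $0\neq\omega_i\in V$. If
$(P_i,\omega_i)_i$ satisfies the cycle relation, then so does
$(\bar P_i,\bar\omega_i)_i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pencil}(2) to $\bar\omega_i$, once with $p=\bar P_i$ and once with
$p=\bar P_{i+1}$. Lift the two resulting points to points $S_i,S_i'$ of
$\divi\omega_i-E$. As $f$ has infinite image, there is $R_i\in X(K)$ with
$h^0(2\bar R_i)=1$ and $\bar\omega_i(\bar R_i)\neq0$, such that
\[
 \bar E+\bar S_i+\bar P_i+\bar R_i\qquad\text{and}\qquad
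 \bar E+\bar S_i'+\bar R_i+\bar P_{i+1}
\]
are good. Consider the cycle $P_1,R_1,\dots,P_4,R_4$ with the differentials
$\omega_1,\omega_1,\dots,\omega_4,\omega_4$ and the divisors $E+S_i$, $E+S_i'$. Its cycle
relation is the given one multiplied by $\prod\omega_i(R_i)$. We apply
Proposition~\ref{prop:tangency} and cancel $\prod\bar\omega_i(\bar R_i)$.
\end{proof}

\subsection{The field operations}

Evaluation at $Q_0,Q_1,Q_\infty$ gives three linear forms on $V$. They are pairwise
independent, since no non-zero $\bar\omega\in\bar V$ vanishes at two of the $\bar Q_c$. We
choose coordinates $(s_1,s_0)$ on $V$ and trivialize the three cotangent lines so that these
forms are
\[
 s_1,\qquad s_1-s_0,\qquad s_0 .
\]
We do the same on $Y$. The map $\bP(V)\to\bP(\bar V)$ then becomes a map
\[
 \pi\colon\bP^1(K)\longrightarrow\bP^1(L)
\]
which fixes $0,1,\infty$. Let $x\colon X\to\bP^1_K$ and $\bar x\colon Y\to\bP^1_L$ be the
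morphisms sending a point outside the base locus to the member of the pencil through it. By
construction
\begin{equation}\label{eq:compat}
 \bar x(\bar P)=\pi(x(P))\qquad\text{if $\bar P$ is not a base point of $|\kappa_Y-\bar E|$.}
\end{equation}
In particular $\pi$ has infinite image.

The next statement is in the spirit of Klingenberg's description of homomorphisms of
projective planes by places \cite{Kli}.

\begin{proposition}\label{prop:place}
The set $\cO=\{s\in K:\pi(s)\neq\infty\}$ is a valuation ring of $K$, and
$\pi\colon\cO\to L$ is a place.
\end{proposition}

\begin{proof}
For $s\in K$ let $\omega_s\in V$ have the values $s,s-1,1$ at $Q_0,Q_1,Q_\infty$. For
$s,t\in K$, the cycle relation holds for the points $(Q_0,Q_\infty,Q_0,Q_\infty)$ with the
differentials $(\omega_s,\omega_1,\omega_t,\omega_{st})$, both sides being $st$. It also
holds for $(Q_0,Q_\infty,Q_1,Q_\infty)$ with $(\omega_s,\omega_{1-s},\omega_0,\omega_1)$,
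both sides being $-s$.

Write $\pi(s)=(a_1:a_0)$, $\pi(t)=(b_1:b_0)$, $\pi(st)=(c_1:c_0)$ and $\pi(1-s)=(d_1:d_0)$.
Lemma~\ref{lem:all} gives
\[
 a_1b_1c_0=a_0b_0c_1,\qquad -a_1d_0=a_0(d_1-d_0).
\]
By the first equation, $\cO$ is closed under multiplication and $\pi$ is multiplicative on
$\cO$. Taking $t=1/s$ gives $\pi(1/s)=1/\pi(s)$. Hence $s\in\cO$ or $1/s\in\cO$ for every
$s\neq0$, and $\varepsilon=\pi(-1)$ equals $\pm1$. The second equation says
$\pi(1-s)=1-\pi(s)$.

Let $s,t\in\cO$ with $s\neq0$ and $t/s\in\cO$. Then $s+t=s\,(1-(-t/s))$ lies in $\cO$, and
\[
 \pi(s+t)=\pi(s)-\varepsilon\,\pi(t).
\]
Take $s=1$ and $t$ with $\pi(t)\neq0,1,\infty$. The formula then applies in both orders and
gives $(1+\varepsilon)(1-\pi(t))=0$. So $\varepsilon=-1$. Of any two elements of $\cO$ one
divides the other, so $\cO$ is a ring and $\pi$ is additive. Finally, a non-zero $s\in\cO$
has $\pi(s)=0$ exactly when $1/s\notin\cO$.
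\end{proof}

We also write $\pi$ for the induced maps $\bP^N(K)\to\bP^N(L)$. We say that a statement
holds for \textbf{almost all} $P\in X(K)$ if it holds outside finitely many fibres of $f$.

\begin{lemma}\label{lem:birational}
There are morphisms $c\colon X\to\bP^N_K$ and $\bar c\colon Y\to\bP^N_L$, with $\bar c$
birational onto its image, such that $\pi(c(P))=\bar c(\bar P)$ for almost all $P$.
\end{lemma}

\begin{proof}
Let $\Phi\colon\Pic^g(X)\dashrightarrow(\bP^1)^{(g)}=\bP^g$ send a class with a unique
effective divisor $D$ to $x_*D$, and define $\bar\Phi$ on $\Pic^g(Y)$ in the same way. By
Lemma~\ref{lem:basic}(2) and \eqref{eq:compat}, we have $\pi(\Phi(a))=\bar\Phi(\bar a)$
whenever $\bar a$ is general.

The map $\bar\Phi$ is not invariant under translation by any $u\neq0$. Otherwise, for
general $z\in Y$, the divisor $z+\Theta+u$ would be contained in the union of the
$z'+\Theta$ with $\bar x(z')=\bar x(z)$. This would give $z+u\sim z'$ for one such $z'$,
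and hence $Y+u=Y$, contrary to Recollection~\ref{rec:theta}(1).

The morphism $\bar x$ is unramified at $y=\bar Q_0$, since $h^0(\bar E+2y)=1$. Choose
$a\in\Pic^{g-1}(X)$ with $\bar a$ general. By the previous paragraph we have
$\bar\Phi(\bar a+y')\neq\bar\Phi(\bar a+y)$ for each of the finitely many $y'\neq y$ with
$\bar x(y')=\bar x(y)$. Define $c$ and $\bar c$ by the Segre embedding applied to
\[
 P\mapsto\bigl(x(P),\Phi(a+P)\bigr),\qquad z\mapsto\bigl(\bar x(z),\bar\Phi(\bar a+z)\bigr).
\]
They satisfy the required identity for almost all $P$. The fibre of $\bar c$ through $y$ is
a single reduced point, so $\bar c$ is birational onto its image.
\end{proof}

\section{Reconstruction of the curve}

\begin{recollection}\label{rec:semistable}
Let $\cO$ be a valuation ring with algebraically closed fraction field. Every flat
projective relative curve over $\cO$ with smooth generic fibre is dominated by a proper
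semistable model of that fibre \cite{Tem}. Applying this to the closure of a graph, we see
that any morphism from a curve to $\bP^N$ extends to some semistable model. In genus at
least two, a semistable model contracts onto the stable model, which is unique.
\end{recollection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic} we have $g_X=g_Y=g$. Let $\pi\colon\cO\to L$ be the place of
Proposition~\ref{prop:place}, and let $c,\bar c$ be as in Lemma~\ref{lem:birational}.

\smallskip
\textit{Step 1: Good reduction.} Choose a semistable model $\cX$ over $\cO$ to which $c$
extends. Put $X_0=\cX\otimes_{\cO,\pi}L$, and let $c_0\colon X_0\to\bP^N_L$ and
$\spe\colon X(K)\to X_0(L)$ be the induced maps. For almost all $P$ we have
\begin{equation}\label{eq:almost}
 c_0(\spe P)=\bar c(\bar P).
\end{equation}
Since $f$ has infinite image, some component $C$ of $X_0$ maps onto $\bar c(Y)$. Its
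normalization dominates $Y$, and so has genus at least $g$. But $X_0$ has arithmetic genus
$g$. Hence $C$ is smooth of genus $g$, and the other components form trees of rational
curves, each attached to $C$ at one point. The stable model of $X$ is therefore smooth, and
$X_\pi=C$.

\smallskip
\textit{Step 2: Comparison with $f$.} Write $c_0|_C=\bar c\circ h$ with $h\colon C\to Y$.
The images of the rational components meet $\bar c(Y)$ in a finite set, and $\bar c$ is
injective outside a finite set. So \eqref{eq:almost} shows that $f(P)=h(\spe_\pi P)$ for
almost all $P$.

Let $P$ now be arbitrary. Choose an effective divisor $D$ of degree $g+1$ with $\bar D$
general, and an effective $D'\sim D-P$. The class $\bar D-\bar P$ is general in $\Pic^g(Y)$,
so its unique effective divisor $\bar D'$ avoids any prescribed finite set. Thus $f$ and
$h\circ\spe_\pi$ agree on the supports of $D$ and $D'$. Both maps are additive, so they
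agree at $P$.

By the Riemann--Hurwitz formula $h$ is purely inseparable, say of degree $q$. It is thus the
$q$-power Frobenius $C\to C^{(q)}$ followed by an isomorphism $\alpha$. After replacing
$\pi$ by $s\mapsto\pi(s)^q$ we obtain $f=\alpha\circ\spe_\pi$.

\smallskip
\textit{Step 3: Uniqueness.} Choose $a\in\Pic^{g+1}(X)$ with $h^0(\bar a)=2$, and three
members of the pencil $|a|$ with distinct images in $|\bar a|$. Identify both pencils with
$\bP^1$ by sending these members and their images to $0,1,\infty$.

Let $(\pi,\alpha)$ be any pair inducing $f$. Then $a$ extends to a line bundle on the smooth
model whose $H^1$ vanishes on the special fibre. Its sections form a free module of rank two,
compatibly with base change. Hence $f_*\colon|a|\to|\bar a|$ is, in the chosen coordinates,
the map $\pi\colon\bP^1(K)\to\bP^1(L)$. So $f$ determines $\pi$. It then determines
$\alpha$, because $\spe_\pi$ has dense image.
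\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embedding}]
In case (1), comparing $\ell$-torsion for a prime $\ell$ invertible in both fields gives
$g_X\leq g_Y$. So Theorem~\ref{thm:main} applies in both cases, and we have to show that
$\cO=K$. In case (1) the map $f_*$ is injective on divisors. By Step~3 above $\pi$ is then
injective, so the maximal ideal of $\cO$ is zero. In case (2) the valuation is trivial on
the prime field, and hence on $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
Let $K$ and $L$ be the ground fields of $X_\xi$ and $X_\eta$. Given a non-constant additive
map, Theorem~\ref{thm:main} yields a morphism $\operatorname{Spec}\cO\to M_g$ sending the
generic point to $\xi$ and the closed point to $\eta$.

Conversely, let $\eta$ lie in the closure of $\xi$, and let $R\subseteq K$ be the local ring
of that closure at $\eta$. Since $L$ is algebraically closed, the residue map $R\to L$
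extends to a place $\pi$ from $K$ to $L$. The stable reduction of $X_\xi$ at $\pi$ has the
same moduli point in $\overline M_g(L)$ as $X_\eta$. It is therefore isomorphic to $X_\eta$,
and $\spe_\pi$ is the required map.
\end{proof}

\section{Additive maps which are not geometric}

\begin{lemma}\label{lem:curves}
Let $f\colon X(K)\to Y(L)$ be geometric, and let $Z\subseteq X\times X$ be a closed subset
of dimension one. Then $(f\times f)(Z(K))$ is not Zariski dense in $Y\times Y$.
\end{lemma}

\begin{proof}
Let $\cX$ be a model over $\cO$ defining $f$. The closure of $Z$ in $\cX\times_\cO\cX$ is
proper and flat over $\cO$, so its special fibre has dimension one. The image of this fibre
in $Y\times Y$ contains $(f\times f)(Z(K))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $Y$ be a complex curve of genus $g$ which is defined over $\mathbb R$ and has a real
point $y_0$. Complex conjugation $\sigma\colon Y(\bC)\to Y(\bC)$ is additive. Let $X_0$ be
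the stable curve obtained by gluing two copies $Y_1,Y_2$ of $Y$ at $y_0$ and, if $g'>2g$,
attaching a curve of genus $g'-2g$ at another point of $Y_1$. Let $r_i\colon X_0\to Y$ be
the morphism which is the identity on $Y_i$ and contracts the other components.

Choose a smoothing $\cX$ of $X_0$ over $\bC[[t]]$. Let $X$ be its generic fibre over an
algebraic closure $K$ of $\bC((t))$. The field $K$ is abstractly isomorphic to $\bC$, so $X$
can be viewed as a complex curve of genus $g'$. With $\spe\colon X(K)\to X_0(\bC)$ the
specialization map, define
\[
 f(P)=\begin{cases}\sigma(r_2(\spe P))&\text{if }\spe P\in Y_2,\\
 r_1(\spe P)&\text{otherwise.}\end{cases}
\]
As divisors on $Y$, we have $f(P)=r_1(\spe P)+\sigma(r_2(\spe P))-y_0$ for all $P$.
Specialization of zero-cycles and proper pushforward both preserve rational equivalence
\cite[\S\S1.4, 20.3]{Ful}. Hence $f$ is additive.

Let $\varphi_0$ be a non-constant rational function on $Y$. By the Chinese remainder theorem
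there is a rational function $\varphi$ on $\cX$ which is regular at the generic points of
$Y_1$ and $Y_2$ and restricts to $\varphi_0$ on both. Let $Z\subseteq X\times X$ be given by
$\varphi(P)=\varphi(P')$. For all but finitely many $y\in Y(\bC)$, the map
$\varphi\colon\cX\dashrightarrow\mathbb A^1_{\bC[[t]]}$ is \'etale at both copies of $y$.
Hensel's lemma then gives points $P,P'$ specializing to these copies, with
$\varphi(P)=\varphi(P')=\varphi_0(y)$.

Thus $(f\times f)(Z(K))$ contains $(y,\sigma y)$ for all but finitely many $y$. These points
fill a totally real surface in $Y\times Y$, up to a finite set, and so they are Zariski
dense. By Lemma~\ref{lem:curves} the map $f$ is not geometric.
\end{proof}

\end{document}
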